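# A short proof of the Jin–Steffen theorem on oddness and Petersen cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Steffen proved that the oddness of a bridgeless cubic graph is at most two thirds of the number of edges missed by any three perfect matchings, and that equality forces a Petersen core. We prove both statements by counting the components of the graph of missed edges. The same count gives a sharper bound and an exact criterion for equality.

## 1. The theorem

Let $G$ be a finite bridgeless cubic graph. Parallel edges are allowed. Loops cannot occur, since a loop would force a bridge. A *circuit* is a connected 2-regular graph.

Let $M_1,M_2,M_3$ be perfect matchings of $G$, not necessarily distinct, with indices taken modulo 3. Let $F_i=G-M_i$ be the complementary 2-factor, and let $\omega_i$ be its number of odd circuits. An edge is *uncovered*, *simply covered* or *doubly covered* if it lies in $M_i$ for exactly zero, one or two indices $i$. Let $k$ be the number of uncovered edges.

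The *core*, introduced by Steffen [4], is the subgraph formed by the edges that are not simply covered. It is a *Petersen core* if

1. it is a union of disjoint circuits, and
2. no path of length 5 in it contains two edges of the same set $M_i\cap M_j$ with $i\ne j$.

**Theorem 1** (Jin and Steffen [2, Theorem 2.3]). *We have $\omega_1+\omega_2+\omega_3\le 2k$. If equality holds, then the core is a Petersen core.*

The *oddness* $\omega(G)$ is the least number of odd circuits in a 2-factor of $G$. The *colouring defect* $\mu_3(G)$ is the least possible value of $k$, and the core of a triple attaining it is a *$\mu_3(G)$-core*. Finally, $\gamma_2(G)$ is the least number of edges shared by two perfect matchings. These numbers are defined because $G$ has a perfect matching, by Petersen's theorem.

**Corollary 2** ([2, Corollary 2.4]). *We have $\omega(G)\le\frac23\mu_3(G)$. If equality holds, then $\omega(G)=2\gamma_2(G)$ and every $\mu_3(G)$-core is a Petersen core.*

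The bound is attained for every positive even value of the oddness [2, Theorem 3.1].

### Previous proofs

I know of three proofs of the inequality. Only the first treats equality.

- **Jin and Steffen [2]** sort the circuits formed by uncovered and doubly covered edges into five classes. They count components in three auxiliary subgraphs, control the error terms by counting "bad vertices", and apply a counting lemma from [4]. For equality they exclude "bad paths" by an alternating-path argument.
- **Karabáš, Máčajová, Nedela and Škoviera [3, Section 4]** split the odd circuits of each $F_i$ into three classes. They bound each class separately, using an auxiliary bipartite graph and a disjointness argument.
- **Jin, Mazzuoccolo and Steffen [1, Section 2]** give the shortest of the three proofs, in the more general setting of joins. For matchings, they separate odd circuits with one uncovered edge from those with several. They use the fact that an edge can be the only uncovered edge of an odd circuit in at most one $F_i$, which one checks by following the alternating path around that circuit. They then take a weighted sum of two counting inequalities.

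### What is new

We count the components of a single graph, the graph of uncovered edges. Each component lies in just one circuit of each $F_i$, so it accounts for at most three odd circuits. A component with two or more edges is allowed at least four by the desired bound, so **its structure never has to be examined**. Only single edges and isolated vertices remain, and these are immediate.

The inequality thus needs no classification of circuits, no alternating paths, no weights and no facts about cores. The strict inequality $3<4$ also shows at once that an extremal core is a union of circuits.

Section 2 is the complete proof of Theorem 1 and Corollary 2, and relies on no cited result. Section 3 records some strengthenings.

## 2. The proof

Let $U$ be the spanning subgraph of $G$ whose edges are the uncovered edges. For $i\neq j$, let $V_{ij}=V_{ji}$ be the set of vertices at which $M_i$ and $M_j$ use the same edge. Thus $|V_{ij}|=2|M_i\cap M_j|$. We use two standard observations (compare [3, 4]).

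**(A)** *Every odd circuit of $F_i$ meets $V_{ij}$.* Otherwise $M_j$ would contain a perfect matching of that odd circuit.

**(B)** *A vertex of degree $0$ in $U$ lies in none of $V_{12},V_{23},V_{31}$, and a vertex of degree $1$ lies in exactly one.* Indeed, the matchings use three distinct edges at the former and exactly two at the latter.

### The inequality

For a component $K$ of $U$, let $t(K)$ be the number of indices $i\in\{1,2,3\}$ such that $K$ meets $V_{i,i+1}$. Since $U\subseteq F_i$, observation (A) shows that every odd circuit of $F_i$ contains a whole component of $U$ that meets $V_{i,i+1}$. The circuits of $F_i$ are disjoint, so

$$
\omega_1+\omega_2+\omega_3\le\sum_K t(K). \tag{1}
$$

If $K$ has at most one edge, then $t(K)\le 2|E(K)|$ by (B). Otherwise $t(K)\le 3<2|E(K)|$. Hence the right side of (1) is at most $2k$.

### The equality case

Suppose that $\omega_1+\omega_2+\omega_3=2k$. Then no component of $U$ has more than one edge, so the uncovered edges form a matching. Each of its $2k$ ends meets one uncovered, one doubly covered and one simply covered edge. Every other vertex meets only simply covered edges. The core is therefore a union of disjoint circuits in which uncovered and doubly covered edges alternate.

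By (A) we have $\omega_i\le|V_{i,i+1}|$, and by (B) we have $|V_{12}|+|V_{23}|+|V_{31}|=2k$. Hence $\omega_i=|V_{i,i+1}|$ for each $i$. The numbering of the matchings is arbitrary, so

$$
\omega_i=|V_{ij}|\qquad\text{for all } i\ne j. \tag{2}
$$

By (A) and (2), the vertices of $V_{ij}$ lie on distinct circuits of $F_i$, and likewise on distinct circuits of $F_j$. Consequently:

**(C)** *Every path joining two distinct vertices of $V_{ij}$ contains an edge of $M_i$ and an edge of $M_j$.*

Suppose that a path of length 5 in the core contains two edges of $M_i\cap M_j$. Choose two that are closest along the path, and let $Q$ be the subpath strictly between them. Then $Q$ joins two distinct vertices of $V_{ij}$ and has no edge in $M_i\cap M_j$. By (C), it has at least two covered edges. But $Q$ has at most three edges, and its first and last edges are uncovered. This contradiction proves Theorem 1. ∎

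### Proof of Corollary 2

For any triple with $k=\mu_3(G)$, Theorem 1 gives

$$
3\omega(G)\le\omega_1+\omega_2+\omega_3\le2\mu_3(G).
$$

If $\omega(G)=\frac23\mu_3(G)$, then both inequalities are equalities. So the core is a Petersen core, and (2) gives

$$
\omega(G)=\omega_1=2|M_1\cap M_2|\ge 2\gamma_2(G).
$$

The reverse inequality follows by applying (A) to two perfect matchings that share $\gamma_2(G)$ edges. ∎

## 3. What else the count gives

### A sharper bound

The proof in [2] passes through the bound $2k-2|M_1\cap M_2\cap M_3|$. Our count recovers this bound, and improves it whenever $U$ has a component with at least four vertices.

**Proposition 3.** *Suppose $U$ has $a$ components with exactly one edge and $b$ components with at least three vertices. Then*

$$
\omega_1+\omega_2+\omega_3\le 2a+3b\le 2k-2|M_1\cap M_2\cap M_3|.
$$

*Proof.* A component consisting of two parallel edges is an even circuit of every $F_i$, so it may be omitted from (1). An isolated vertex contributes $0$ to (1), a single edge at most $2$, and any other component at most $3$. This proves the first inequality.

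The number $2a+3b$ is at most the number of non-isolated vertices of $U$. This equals $2k$ minus the number of vertices of degree 2 in $U$. Those vertices are exactly the ends of the edges of $M_1\cap M_2\cap M_3$. ∎

### An exact criterion for equality

**Proposition 4.** *Equality holds in Theorem 1 if and only if $M_1\cap M_2\cap M_3=\emptyset$ and, for each $i$, no circuit of $F_i$ contains two vertices of $V_{i,i+1}$. In that case $\omega_1=\omega_2=\omega_3=2k/3$.*

*Proof.* Necessity was shown in Section 2, and (2) gives $\omega_i=|V_{ij}|=\omega_j$.

Conversely, assume both conditions. The first says that $U$ has maximum degree at most 1, so $\sum_i|V_{i,i+1}|=2k$ by (B). Let $v\in V_{i,i+1}$, and let $C$ be the circuit of $F_i$ through $v$. By the second condition, $M_{i+1}$ contains a perfect matching of $C-v$. So $C$ is odd, and different vertices $v$ give different circuits. Thus $\omega_i\ge|V_{i,i+1}|$ for each $i$, which forces equality in Theorem 1. ∎

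Having a Petersen core is not by itself sufficient for equality. Take a hexagon and replace three alternate edges by parallel pairs $D_1,D_2,D_3$. In $D_i$, let $M_i$ use one edge and let the other two matchings use the other. The core is a Petersen core with $k=3$, but every $F_i$ is a hexagon, so $\omega_i=0$.

### Joins

The count also proves the more general bound of [1]. A *join* of $G$ is an edge set in which every vertex has degree 1 or 3.

**Proposition 5.** *Let $J_1,J_2,J_3$ be joins whose union misses $k$ edges. Let $W$ be the set of vertices of degree 3 in at least one $J_i$. Then the three graphs $G-J_i$ together have at most $2k+3|W|$ components of odd order.*

*Proof.* Define $U$ as before, and let $V_{ij}$ consist of $W$ and the ends of the edges of $J_i\cap J_j$. A component of $G-J_i$ that avoids $V_{ij}$ is a circuit perfectly matched by $J_j$. So every odd component meets $V_{ij}$, and (1) holds with $\omega_i$ counting odd components. Each vertex of $W$ is isolated in $U$ and contributes 3. Observation (B) holds outside $W$, so every other component $K$ contributes at most $2|E(K)|$. ∎

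The bound proved in [1] is $2k+3\sum_i n(J_i)$, where $n(J_i)$ is the number of vertices of degree 3 in $J_i$. It follows because $|W|\le\sum_i n(J_i)$.

## References

Section and theorem numbers refer to the arXiv versions.

[1] L. Jin, G. Mazzuoccolo and E. Steffen, Cores, joins and the Fano-flow conjectures, *Discuss. Math. Graph Theory* 38 (2018), 165–175. arXiv:1601.05762.

[2] L. Jin and E. Steffen, Petersen cores and the oddness of cubic graphs, *J. Graph Theory* 84 (2017), 109–120. arXiv:1501.00860.

[3] J. Karabáš, E. Máčajová, R. Nedela and M. Škoviera, Girth, oddness, and colouring defect of snarks, *Discrete Math.* 345 (2022), 113040. arXiv:2106.12205.

[4] E. Steffen, 1-factor and cycle covers of cubic graphs, *J. Graph Theory* 78 (2015), 195–206. arXiv:1209.4510.
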